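\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Av}{Av}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Quasi-linear dynamics with non-decaying data]{Quasi-linear dynamics in the
nonlinear Schr\"odinger equation with non-decaying data: infinite bit streams and
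the kinetic time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a solution of the cubic nonlinear Schr\"odinger equation on the line
whose mass is spread thinly over phase space evolves linearly, up to an explicit
rotation of the phase of each wave packet. The data need not decay, be periodic,
or have small power. This describes the evolution of every infinite stream of
short pulses and answers a question of Erdo\u{g}an and Zharnitsky. For long random
words the description holds up to the kinetic time, apart from logarithms, and
gives the exact size of the nonlinear phase noise.
\end{abstract}

\maketitle

\section{Introduction}

The cubic nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
iq_t+q_{xx}+2\sigma|q|^2q=0,\qquad x\in\R,\quad \sigma=\pm1,
\end{equation}
governs the envelope of light in an optical fiber. A message is sent as a train of
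short pulses
\begin{equation}\label{stream}
q_0(x)=\sum_{k\in\mathbb Z}\frac{b_k}{\sqrt\eps}\,f\Big(\frac{x-k}{\eps}\Big),
\qquad |b_k|\le1 .
\end{equation}
The pulses overlap almost immediately. Since the train is infinite, its energy
cannot escape, and the nonlinear term never becomes small.

Erdo\u{g}an and Zharnitsky \cite{EZ} studied the periodic case, in which all $b_k$
equal $1$. They proved that $q(t)$ differs from $e^{it(\Delta+4\sigma P)}q_0$ by
$O(\la t\ra\eps^{1-})$ in $L^2$ of a period, where $P$ is the mean power. Their
appendix explains that this is a model for an infinite bit stream, and asks for an
extension to pseudo-random sequences of zeros and ones.

Nearly linear behavior on the torus was developed further in \cite{ETZ,ET}. On the
line, Oh and Wang \cite{OW} proved global well-posedness in almost critical
modulation spaces, and Banica and Vega \cite{BV} treated sums of Dirac masses. Both
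works require spatial decay. For the existence theory with bounded data see
\cite{DSS} and the recent papers \cite{Kl,KWXZ}. In the engineering literature,
first order perturbation theory predicts a phase noise which depends on the
statistics of the symbols \cite{ME,DFMS}. We know of no earlier proof of
quasi-linear evolution for a non-periodic infinite stream.

Our main theorem is deterministic and concerns general bounded data. It says that
the evolution is linear up to time $T$, except for an explicit phase, as soon as
the Fourier transform of the data over every window of length $\sqrt T$ is small.
The bandwidth enters this condition only through its logarithm. For the data
\eqref{stream} we obtain the following, where logarithmic factors are ignored.
\begin{itemize}
\item Every infinite stream is described for $t\ll\eps^{-1}$, with error
$O(\eps\la t\ra)$. The law of \cite{EZ} holds for all stationary ergodic streams.
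For independent bits its error has exact order $\sqrt{\eps t}$.
\item For long words of independent symmetric symbols the description holds for
$t\ll\eps^{-2}$. If $|b_k|$ is constant, the law of \cite{EZ} holds in this whole
range. Otherwise it breaks down at $t\sim\eps^{-1}$, and we compute the limiting
error.
\end{itemize}
In units where the bandwidth is one, the power is $\alpha=\eps^2$ and the time
$\eps^{-2}$ becomes $\alpha^{-2}$, the kinetic time of wave turbulence. For
comparison, the diagrammatic analysis of Vassilev \cite{Va} reaches times of about
$\alpha^{-5/4}$. It concerns second moments for Gaussian data, and also covers
non-integrable equations in one dimension.

Unlike \cite{EZ}, we use integrability. The normal form is replaced by one exact
change of variables, built from the Riccati form \cite{WSK} of the
Zakharov--Shabat system \cite{ZS}. The new unknown is a squared eigenfunction, as in
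the gauge transformation of Zakharov and Takhtadzhyan \cite{ZT}. We test its
equation against wave packets, a device used for decaying data by Ifrim and Tataru
\cite{IT}. The use of local conservation laws at a complex spectral parameter
follows \cite{KVZ,HKV}, and moving that parameter to localize in frequency follows
\cite{OW}. The phase is too large to be found by perturbation theory. We recover it,
by analyticity in the spectral parameter, from a density that is almost freely
transported. This step is a local version of the classical dispersion relation for
the transmission coefficient, cf.\ \cite{ZM}.

\section{Main Results}

All data belong to $C_b^\infty$, the space of functions whose derivatives of all
orders are bounded. A solution on $[0,T]$ is a solution in
$C_b^\infty(\R\times[0,T])$. For $T>0$ define
\[
W_Tu(y,\xi)=\int u(x)e^{-i\xi x-\frac{(x-y)^2}{2T}}dx,\qquad
\|U\|_y^2=\frac1{2\pi\sqrt{\pi T}}\int|U(y,\xi)|^2d\xi .
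\]
By Plancherel's theorem, $\|W_Tu\|_y^2=(\pi T)^{-1/2}\int|u|^2e^{-(x-y)^2/T}dx$ is
the mean power of $u$ near $y$. We describe a solution by its wave packet
coefficients
\[
c(t)=c(y,\xi,t)=W_T\big(e^{-it\Delta}q(t)\big)(y,\xi),
\]
which are constant in time for the linear equation.

Let $m(x,\zeta)$ be the solution of
\[
m_x+(T^{-1/2}-i\zeta)m=q_0+\sigma\bar q_0m^2,\qquad \sup_x|m|\le\tfrac12 .
\]
Under the hypotheses below it exists and is unique, see Lemma~\ref{lem:ric}. Put
\begin{gather}
\cN(x,\zeta)=\frac1{\pi\sqrt T}\,\frac{|m|^2}{1+\sigma|m|^2},\notag\\
\Theta(y,\xi,t)=2\sigma\int_\R\frac1{\xi-\zeta}
\int_y^{y+2(\xi-\zeta)t}\cN(x,\zeta)\,dx\,d\zeta .\label{Theta}
\end{gather}
The function $\cN$ is a phase space density for the initial mass. Formula
\eqref{Theta} sums over the mass elements whose free trajectories cross that of the
packet $(y,\xi)$ before time $t$.

\begin{theo}\label{thm:main}
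There is an absolute constant $c_*>0$ with the following property. Let $T,B,a>0$
satisfy $B\sqrt T\ge3$ and $a^2L^3\le c_*$, where $L=\log(B\sqrt T)$. Assume that
\begin{equation}\label{hyp}
|W_Tq_0(y,\xi)|\le a\la\xi/B\ra^{-2}\qquad\text{for all }y,\xi\in\R .
\end{equation}
Then \eqref{nls} has a unique solution on $[0,T]$, and for $0\le t\le T$
\begin{align}
|c(t)-e^{i\Theta}c(0)|&\les a^3L^3\la\xi/B\ra^{-2},\label{main1}\\
\sup_y\|c(t)-e^{i\Theta}c(0)\|_y&\les
a^2L^3\Big(\sup_y\|c(0)\|_y+aT^{-1/2}\Big).\label{main2}
\end{align}
The implicit constants are absolute.
\end{theo}

\begin{rmk}
The phase $\Theta$ can be of order $a^2B\sqrt T$, so the theorem covers arbitrarily
many nonlinear time units. Constant data show that the power of $a$ in
\eqref{main1} cannot be improved.
\end{rmk}

We now turn to \eqref{stream}. Fix $f\in C_c^\infty(\R)$ with $\|f\|_2=1$, so that
$\nu=|\hat f|^2/2\pi$ is a probability density. In statements about streams, $\eps$
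is small, constants may depend on $f$, $B=1/\eps$ and $1\le T\le\eps^{-2}$. Thus
$L$ is comparable to $\log(1/\eps)$. Let $b(x)=b_k$ on
$I_k=[k-\frac12,k+\frac12)$, and let $\cP(y,y')$ be the average of $|b(x)|^2$
between $y$ and $y'$. Define
\begin{equation}\label{Phi}
\Phi(y,\xi,t)=4\sigma t\int\cP\big(y,\,y+2t(\xi-\omega/\eps)\big)\nu(\omega)\,d\omega .
\end{equation}

\begin{theo}\label{thm:all}
Let $(b_k)$ be any complex sequence with $|b_k|\le1$, and let $\eps TL^3$ be
sufficiently small. Then the solution with data \eqref{stream} exists on $[0,T]$,
and
\[
\sup_{0\le t\le T}\ \sup_y\|c(t)-e^{i\Phi}c(0)\|_y\les\eps TL^3 .
\]
\end{theo}

If $|b_k|=1$ for all $k$, then $\Phi=4\sigma t$, so the estimate of \cite{EZ} holds
for every phase modulated stream. For other streams let
$\Av g=\limsup_{X\to\infty}\frac1{2X}\int_{-X}^Xg$, and measure the error per bit by
\[
\mathcal E(t)^2=\Av\big|q(t)-e^{it(\Delta+4\sigma P)}q_0\big|^2 .
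\]
In the periodic case this is the squared $L^2$ norm over a period. We say that a
stream has \emph{mean power} $P$ if
\[
D(R):=\Av_y|\cP(y,y+R)-P|^2\to0\qquad\text{as }|R|\to\infty .
\]
For stationary random symbols we write $P=\E|b_0|^2$ and
$V=\operatorname{Var}|b_0|^2$. Finally, let
\[
\Gamma(\omega)=\iint_{v_1v_2>0}
\frac{\nu(\omega-v_1)\nu(\omega-v_2)}{\max(|v_1|,|v_2|)}\,dv_1dv_2,\quad
\Psi(s)=2P\int\big(1-e^{-4sV\Gamma}\big)\nu\,d\omega .
\]
The following corollary answers the question in \cite{EZ}.

\begin{cor}\label{cor}
{\rm(i)} If the stream has mean power $P$, then
$\sup_{0\le t\le T}\mathcal E(t)\to0$ as $\eps\to0$, for each fixed $T$. Almost every
realization of a stationary ergodic sequence has mean power $\E|b_0|^2$.

{\rm(ii)} If the $b_k$ are independent and identically distributed, $t\ge1$ and
$\eps t\log^6(1/\eps)\to0$, then for each $\eps$ and $t$, almost surely,
\[
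\mathcal E(t)^2=\Big(8PV\int\Gamma\nu\,d\omega+o(1)\Big)\eps t ,
\]
with a deterministic bound on the $o(1)$ term.
\end{cor}

Cancellation among the symbols makes $a$ smaller, and this gives much longer times.

\begin{theo}\label{thm:rand}
Let $K\ge\eps^{-6}$. Let $b_k$, $|k|\le K$, be independent and identically
distributed, with $|b_k|\le1$ and with $b_k$ and $-b_k$ equal in law. Let $b_k=0$ for
$|k|>K$. Assume that
\[
\eta:=\eps\sqrt T\,L^3\log K
\]
is sufficiently small. Then there is an event $\cG$ of probability at least $1-1/K$
such that, for $0\le t\le T$ and $|y|\le K/2$,
\begin{equation}\label{rand}
\E\big[1_\cG\|c(t)-e^{i\Phi}c(0)\|_y^2\big]\les\eta^2\log K .
\end{equation}
Moreover:

{\rm(i)} If $|b_0|=1$ almost surely, then \eqref{rand} holds with $\Phi$ replaced by
$4\sigma t$.

{\rm(ii)} If $t=T=s/\eps$ with $s>0$ fixed, and $\log K\le\eps^{-1/4}$, then
\[
\lim_{\eps\to0}\E\big[1_\cG\|c(t)-e^{4i\sigma Pt}c(0)\|_y^2\big]=\Psi(s).
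\]
\end{theo}

\begin{rmk}
The word is finite because an infinite independent sequence contains arbitrarily
long coherent stretches. For $T=\eps^{-2+\gamma}$ the error still tends to zero when
$K=\exp(\eps^{-\gamma/4})$. By \eqref{size} below, Theorem~\ref{thm:main} also
applies for $T\ll\eps^{-2}L^{-6}$ to infinite streams with uniform square root
cancellation, such as the Rudin--Shapiro sequence. We expect the description to fail
at $t\sim\eps^{-2}$, but we do not prove this.
\end{rmk}

The scaling $q\mapsto\sqrt Tq(\sqrt Tx,Tt)$ reduces Theorem~\ref{thm:main} to the
case $T=1$. In that case we write $N=B$ and $w(\xi)=\la\xi/N\ra^{-2}$. In the next
two propositions $a^2L^3\le c_*$, and $q$ is a solution on $[0,t_*]$, $t_*\le1$, with
\begin{equation}\label{boot}
|c(y,\xi,t)|\le2aw(\xi)\qquad\text{for all }y,\xi\text{ and }0\le t\le t_* .
\end{equation}

\begin{prop}\label{prop:packet}
There is a complex function $F=F(y,\xi,t)$ such that
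\begin{align*}
|c(t)-e^{2F}c(0)|&\les a^3L^2w(\xi),\\
\|c(t)-e^{2F}c(0)\|_y&\les a^2L^3\Big(a+\sup_{s\le t_*,\,y'}\|c(s)\|_{y'}\Big).
\end{align*}
\end{prop}

\begin{prop}\label{prop:phase}
This function satisfies $|2F-i\Theta|\les a^2L^3$.
\end{prop}

These imply Theorem~\ref{thm:main}. Indeed, they give \eqref{main1} on $[0,t_*]$,
which improves the constant $2$ in \eqref{boot} to $3/2$ if $c_*$ is small. By the
local theory (Lemma~\ref{lem:lwp}) and continuity, the solution exists on $[0,1]$
and satisfies \eqref{boot} there. The supremum $Q$ in
Proposition~\ref{prop:packet} is finite and obeys
$Q\le\sup_y\|c(0)\|_y+Ca^2L^3(a+Q)$. Hence $Q\les\sup_y\|c(0)\|_y+a$, and
\eqref{main2} follows.

For streams it remains to evaluate $\Theta$.

\begin{prop}\label{prop:stream}
{\rm(a)} In the setting of Theorem~\ref{thm:all}, \eqref{hyp} holds with
$a^2=C\eps T$, and $|\Theta-\Phi|\les\eps TL^3$.

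{\rm(b)} In the setting of Theorem~\ref{thm:rand}, \eqref{hyp} holds with
$a^2=C\eps\sqrt T\log K$ on an event $\cG$ of probability at least $1-1/K$. For
$|y|\le K/2$ and $|\xi|\le\eps^{-2}$ we have $\E[1_\cG|\Theta-\Phi|^2]\les\eta^2$.
\end{prop}

Since $\|c(0)\|_y\les1$, Theorem~\ref{thm:all} follows from (a) and \eqref{main2}.
In case (b), \eqref{main1} gives, on $\cG$,
\[
|c(t)-e^{i\Phi}c(0)|\les a\la\eps\xi\ra^{-2}\min(1,\eta+|\Theta-\Phi|).
\]
We have $\|a\la\eps\xi\ra^{-2}\|_y^2\les\log K$, and the frequencies
$|\xi|>\eps^{-2}$ contribute only $O(\eps^3\log K)$ to this quantity. This proves
\eqref{rand}. The remaining assertions concern the explicit function $\Phi$, and are
proved in Section~\ref{sec:fluct}.

\medskip\noindent{\bf Notation.}
We write $\la x\ra=(1+|x|^2)^{1/2}$, $\la u,v\ra=\int u\bar v$ and
$\hat f(\omega)=\int fe^{-i\omega x}dx$. The relation $X\les X'$ means $X\le CX'$.
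In Sections~\ref{sec:ric} and~\ref{sec:proof} we take $T=1$ and $W=W_1$. Throughout,
$\delta=a^2L^2$, which is small. The spectral parameter is written
$\lambda=\kappa-i\xi$ or $\lambda=\kappa-i\zeta$.

\section{Riccati calculations}\label{sec:ric}

\subsection{Phase space estimates}
Let $\phi_{y,\xi}=e^{i\xi x-(x-y)^2/2}$, so that $Wu=\la u,\phi_{y,\xi}\ra$. A
\emph{packet at} $(y,\xi)$ is a function $e^{i\xi x}\chi(x-y)$, where the Schwartz
seminorms of $\chi$ are bounded by absolute constants. For $|s|\le1$, the Gaussian
$e^{is\Delta}\phi_{y,\xi}$ is a packet at $(y+2\xi s,\xi)$. The inversion formula
$u=(2\pi^{3/2})^{-1}\iint Wu\,\phi_{y,\xi}\,dy\,d\xi$ (see \cite{Gr}) shows that for
any packet $\varphi$ at $(y,\xi)$,
\begin{equation}\label{pack}
|\la u,\varphi\ra|\les(|Wu|*\Omega)(y,\xi),\qquad
\Omega(y,\xi)=\la y\ra^{-6}\la\xi\ra^{-6}.
\end{equation}
The exponent $6$ could be replaced by any other. We shall often use
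\begin{equation}\label{log}
\sup_\xi\int\frac{d\zeta}{\la\zeta/R\ra\la\zeta-\xi\ra}\les\log R,\qquad R\ge3 .
\end{equation}

Let $Y$ be the Banach space with norm $\|u\|_Y=\sup|Wu|/w$. By \eqref{pack},
$e^{is\Delta}$ is uniformly bounded on $Y$ for $|s|\le1$. Fourier inversion gives
$|u(x)|\les\int|Wu(x,\xi)|d\xi$, so $\|u\|_\infty\les N\|u\|_Y$. We also need the
local majorant
\[
u^\sharp=|Wu|*\cJ,\qquad \cJ(y,\zeta)=\la y\ra^{-2}J(\zeta),\qquad
J(\zeta)=\la\zeta\ra^{-1}\la\zeta/N^2\ra^{-1}.
\]
The function $J$ is even, decreasing in $|\zeta|$, and satisfies
$J(\zeta/2)\les J(\zeta)$ and $\int J\les L$. Hence $J*J\les LJ$. Moreover
$\Omega\les\cJ$, $\Omega*\cJ\les\cJ$ and $(\bar u)^\sharp(y,-\xi)=u^\sharp(y,\xi)$.
For a packet at $(y,\xi)$, \eqref{pack} gives
\begin{equation}\label{pack2}
|\la u,\varphi\ra|\les\min\big\{w(\xi)\|u\|_Y,\ u^\sharp(y,\xi)\big\}.
\end{equation}

We call $\mu$ a \emph{multiplier of size $\alpha$ at frequency $\omega$} if
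$|W\mu(y,\zeta)|\les\alpha w(\zeta)/\la\zeta-\omega\ra$ for all $y,\zeta$.

\begin{lem}\label{lem:mult}
For such $\mu$ we have $\|\mu\|_\infty\les\alpha L$ and
$\|\mu u\|_Y\les\alpha L\|u\|_Y$. If $|\omega|\le N^2$, then also
$(\mu u)^\sharp(y,\zeta+\omega)\les\alpha L\,u^\sharp(y,\zeta)$.
\end{lem}

\begin{proof}
The first bound follows from \eqref{log}. With
$\varphi_{y,\theta}=e^{i\theta x-(x-y)^2/4}$ we have
\begin{equation}\label{prod}
W(\mu u)(y,\zeta)=\frac1{2\pi}\int\la\mu,\varphi_{y,\theta}\ra
\la u,\varphi_{y,\zeta-\theta}\ra\,d\theta .
\end{equation}
Therefore, by \eqref{pack},
\[
|W(\mu u)(y,\zeta)|\les\alpha\int\frac{w(\theta)}{\la\theta-\omega\ra}
(|Wu|*\Omega)(y,\zeta-\theta)\,d\theta .
\]
The second bound follows from \eqref{log} and the inequality
\[
w(\theta)w(\zeta-\theta)\les w(\zeta)\big(w(\theta)+w(\zeta-\theta)\big).
\]
If $|\omega|\le N^2$, then $w(\theta)/\la\theta-\omega\ra\les J(\theta-\omega)$.
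Convolving with $\cJ$ and using $J*J\les LJ$ gives the third bound.
\end{proof}

\begin{lem}\label{lem:lwp}
For $q_0\in C_b^\infty$, equation \eqref{nls} has a unique local solution. It can be
continued as long as $\|q(t)\|_Y$ stays bounded, and $e^{-it\Delta}q(t)$ is
continuous in $Y$.
\end{lem}

\begin{proof}
For $s\ge2$ let $\|u\|_{(s)}=\sup\la\xi\ra^s|Wu|$. The norm $\|\cdot\|_{(2)}$ is
equivalent to that of $Y$, and $u\in C_b^\infty$ exactly when all these norms are
finite. By \eqref{pack}, the linear flow is bounded in each of them on bounded time
intervals. By \eqref{prod},
$\|uv\|_{(s)}\le C_s(\|u\|_{(s)}\|v\|_{(2)}+\|u\|_{(2)}\|v\|_{(s)})$. Picard
iteration of Duhamel's formula in $Y$ gives existence, uniqueness and continuity.
Gronwall's inequality propagates the higher norms.
\end{proof}

\subsection{The Riccati equation}
For $\lambda=\kappa-i\xi$ with $\kappa\ge1$, let
$R_\lambda g=\int_0^\infty e^{-\lambda s}g(\cdot-s)\,ds$ be the inverse of
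$\partial_x+\lambda$. Its symbol is $(\lambda+i\zeta)^{-1}$, so
$|\lambda+i\zeta|R_\lambda^*\phi_{y,\zeta}$ is a packet at $(y,\zeta)$. Thus
\[
|W(R_\lambda g)(y,\zeta)|\les|\lambda+i\zeta|^{-1}(|Wg|*\Omega)(y,\zeta).
\]
It follows that $R_\lambda g$ is a multiplier of size $\|g\|_Y$ at frequency $\xi$,
and
\begin{equation}\label{res}
(R_\lambda g)^\sharp\les g^\sharp,\qquad
\|R_\lambda g\|_\infty\les L\la\lambda/N\ra^{-1}\|g\|_Y .
\end{equation}
For the last bound, split the $\zeta$ integral at $|\zeta|=|\lambda|/2$ and use
\eqref{log}.

\begin{lem}\label{lem:ric}
Let $\|q\|_Y\les a$ and $\re\lambda\ge1$. The equation
\begin{equation}\label{ric}
m_x+\lambda m=q+\rho m,\qquad \rho:=\sigma\bar qm,
\end{equation}
has a solution with $|m|\le\frac12$. Such a solution is unique, even on a half-line
$(-\infty,x_0]$. It is holomorphic in $\lambda$, continuous up to $\re\lambda=1$,
and is a multiplier of size $a$ at frequency $\xi$. Moreover,
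\begin{equation}\label{mbound}
\|m\|_\infty\les aL\la\lambda/N\ra^{-1},\qquad\|\rho\|_Y\les a^2L .
\end{equation}
\end{lem}

\begin{proof}
Put $m=R_\lambda g$. The equation becomes $g=q+\sigma\bar q(R_\lambda g)^2$. By
Lemma~\ref{lem:mult}, the right side is a contraction, with constant $O(\delta)$, on
the ball of radius $2\|q\|_Y$ in $Y$. This gives existence and the bounds. The
iterates are holomorphic in $\lambda$ and converge uniformly.

Let $m$ be any solution with $|m|\le\frac12$, let $h_x=\rho$, and set
\begin{equation}\label{ndef}
n=\re h-\tfrac12\log(1+\sigma|m|^2).
\end{equation}
Equation \eqref{ric} gives
$\frac\sigma2\partial_x|m|^2=(1+\sigma|m|^2)\re\rho-\sigma\kappa|m|^2$, that is,
\begin{equation}\label{nx}
n_x=\frac{\sigma\kappa|m|^2}{1+\sigma|m|^2}.
\end{equation}
In particular $|\re h|\le\kappa|x|/3+C$. The difference of two solutions is a
constant multiple of $e^{-\lambda x+h_1+h_2}$. This function is unbounded as
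$x\to-\infty$, so the constant is zero.
\end{proof}

\subsection{The change of variables}
From now until the end of Section~\ref{sec:proof}, $q$ is a solution satisfying
\eqref{boot}. Thus $\|q(t)\|_Y\les a$, and Lemma~\ref{lem:ric} defines
$m(x,t;\lambda)$. The fixed point $g$ depends smoothly on $q\in Y$, with first
derivative bounded uniformly in $\lambda$. Also $(x_0,t)\mapsto q(\cdot+x_0,t)$ is
smooth with values in $Y$. Hence $m$ is smooth with bounded derivatives, and by
\eqref{res}
\begin{equation}\label{decay}
\|m\|_\infty+\|m_x\|_\infty\le C(q,N)/|\lambda| .
\end{equation}

\begin{lem}\label{lem:id}
There is a function $h(x,t;\lambda)$, unique up to a constant, with
\begin{equation}\label{hdef}
h_x=\rho,\qquad h_t=j:=i\sigma(\bar qm_x-\bar q_xm)-i\rho^2 .
\end{equation}
The function $v=e^{-2h}m$ and the function $n$ in \eqref{ndef} satisfy
\begin{align}
v_t-iv_{xx}&=2i(\partial_x+\lambda)(\rho v),\label{veq}\\
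n_t+2\xi n_x&=\frac{2\kappa\im\rho}{1+\sigma|m|^2}.\label{neq}
\end{align}
\end{lem}

\begin{proof}
Put $p=\sigma|q|^2-\rho_x$. We first show that
\begin{equation}\label{mt}
m_t=im_{xx}+2ipm .
\end{equation}
Let $\mathcal D=\partial_x+\lambda-2\rho$. From \eqref{ric} and its derivatives,
\begin{align*}
\mathcal Dm_t&=q_t+\sigma\bar q_tm^2,\qquad
\mathcal D(pm)=p_xm+p(q-\rho m),\\
\mathcal Dm_{xx}&=q_{xx}+\sigma\bar q_{xx}m^2+4\sigma\bar q_xmm_x+2\sigma\bar qm_x^2 .
\end{align*}
For $E=m_t-im_{xx}-2ipm$, these identities and \eqref{nls} give
\[
\tfrac1{2i}\mathcal DE=\rho m_{xx}-\sigma\bar qm_x^2-\sigma(|q|^2)_xm+\rho_x(q-\rho m).
\]
Insert $m_{xx}=q_x+\rho_xm+(\rho-\lambda)m_x$ and
$\rho(\rho-\lambda)=\sigma\bar q(m_x-q)$. The right side becomes
$(\rho q-\sigma|q|^2m)_x=0$. Thus $E$ is a bounded multiple of $e^{-\lambda x+2\int\rho}$
at each time, so $E=0$ as in Lemma~\ref{lem:ric}.

By \eqref{mt} and \eqref{nls},
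$\rho_t=i\sigma(\bar qm_{xx}-\bar q_{xx}m)-2i\rho\rho_x=j_x$, so $h$ exists. Using
\eqref{ric} we can also write
\begin{equation}\label{j}
j=2i\sigma|q|^2-i\rho_x-2i\lambda\rho+i\rho^2
=i\sigma|q|^2-i\sigma\bar q_xm-i\lambda\rho .
\end{equation}
The first form, together with $\sigma|q|^2m=\rho(m_x+\lambda m-\rho m)$, gives
\begin{align*}
e^{2h}(v_t-iv_{xx})&=2i\sigma|q|^2m-2jm+4i\rho m_x-4i\rho^2m\\
&=2i\big((\rho m)_x+\lambda\rho m-2\rho^2m\big).
\end{align*}
This is \eqref{veq}. Finally, eliminating $m_{xx}$ from \eqref{mt} yields
\[
m_t=(i\lambda^2+i\sigma|q|^2+j)m+i(q_x-\lambda q).
\]
Multiply by $\sigma\bar m$, take real parts, and use the second form of $j$. We get
\[
\tfrac\sigma2\partial_t|m|^2=(1+\sigma|m|^2)\re j+2\sigma\kappa\xi|m|^2-2\kappa\im\rho .
\]
With \eqref{nx}, this is \eqref{neq}.
\end{proof}

The large potential $|q|^2$ does not appear in \eqref{veq} or \eqref{neq}. Each right
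side contains just one factor $q$ or $\bar q$, so Lemma~\ref{lem:mult} can be
applied to it.

Fix $\chi\in C_c^\infty(\R)$ real with $\int\chi=1$. Write $h=H+\tilde h$, where
$H=\chi*h$ and the convolution is in $x$.

\begin{lem}\label{lem:h}
Let $1\le\kappa\le2$. Then $\tilde h$ is a multiplier of size $a^2L$ at frequency
$0$, and $|\partial_x^lH|\le C_l\delta$ for $l\ge1$. Moreover,
\begin{equation}\label{transport}
|n(x+2\xi t,t)-n(x,0)|+\|\re h-n\|_\infty\les\delta\la\xi/N^2\ra^{-1}.
\end{equation}
\end{lem}

\begin{proof}
The function $\tilde h$ is obtained from $\rho$ by the Fourier multiplier
$(1-\hat\chi(\zeta))/(i\zeta)$. This symbol and all its derivatives are
$O(\la\zeta\ra^{-1})$, so the first claim follows as for $R_\lambda$. The second
follows from $\partial_x^lH=\chi^{(l-1)}*\rho$, \eqref{pack2} and \eqref{mbound}.
The bound on $\re h-n$ follows from \eqref{mbound}.

Both $m$ and $\bar m$ are multipliers of size $a$. By a Neumann series, the right
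side of \eqref{neq} is $O(a^2L)$ in $Y$. Hence
$|(\partial_t+2\xi\partial_x)(\chi*n)|\les\delta$. Also $|n-\chi*n|\les\delta$ by
\eqref{nx}. So the first term in \eqref{transport} is $O(\delta)$. Directly from
\eqref{neq}, it is also at most
$C\sup_t\|q\|_\infty\|m\|_\infty\les a^2LN^2/|\xi|$.
\end{proof}

\section{Proof of Propositions~\ref{prop:packet} and~\ref{prop:phase}}\label{sec:proof}

Fix $y$ and $\xi$, let $x_s=y+2\xi s$, and normalize $h$ by $h(y,0;\lambda)=0$. We
define
\[
F(s)=F(y,\xi,s)=h(x_s,s;2-i\xi).
\]
By \eqref{transport}, $|\re F|\les\delta$.

\subsection{Proof of Proposition~\ref{prop:packet}}
Take $\lambda=2-i\xi$, $\cA=\partial_x+\lambda$ and
$\varphi=e^{is\Delta}\phi_{y,\xi}$. Since $\cA^*=2-(\partial_x-i\xi)$, the functions
$\varphi$, $\varphi_1=\cA^*\varphi$ and $\varphi_2=\cA^*\varphi_1$ are packets at
$(x_s,\xi)$ with Gaussian decay. They solve the linear equation. Let
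$I(s)=\la v,\varphi_1\ra$. As $v$ and its derivatives grow at most exponentially,
\eqref{ric} and \eqref{veq} give
\[
c(s)=\la m,\varphi_1\ra-\la\rho m,\varphi\ra,\qquad I'(s)=2i\la\rho v,\varphi_2\ra .
\]
Write $e^{-2h}=e^{-2F}e^{-2\tilde h}\Lambda$, where
$\Lambda=e^{2F(s)-2H(x,s)}$. By Lemmas~\ref{lem:mult} and~\ref{lem:h},
$|F(s)-H(x,s)|\les\delta\la x-x_s\ra$, and
\[
|\partial_x^l(\Lambda-1)|\le C_l\delta e^{|x-x_s|},\qquad l\ge0 .
\]
Hence $\bar\Lambda\varphi_1$, $\bar\Lambda\varphi_2$ and
$\delta^{-1}(\bar\Lambda-1)\varphi_1$ are packets at $(x_s,\xi)$. Now
\begin{align*}
e^{2F}I-c&=\la(e^{-2\tilde h}-1)m,\bar\Lambda\varphi_1\ra
+\la m,(\bar\Lambda-1)\varphi_1\ra+\la\rho m,\varphi\ra,\\
e^{2F}I'&=2i\la e^{-2\tilde h}\rho m,\bar\Lambda\varphi_2\ra .
\end{align*}
Each term on the right pairs a packet at $(x_s,\xi)$ with one of the functions
\[
U=\rho m,\qquad\delta m,\qquad(e^{-2\tilde h}-1)m,\qquad e^{-2\tilde h}\rho m .
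\]
We claim that all four satisfy
\begin{equation}\label{U}
\|U\|_Y\les\delta a,\qquad\text{and}\qquad
U^\sharp(x,\xi)\les\delta\,q^\sharp(x,\xi)\quad\text{if }|\xi|\le N^2 .
\end{equation}
For $\rho m=\sigma\bar qm^2$, apply Lemma~\ref{lem:mult} twice. In the second
estimate, the two factors $m$ move the frequency from $-\xi$ to $\xi$. For
$\delta m$, use $m=R_\lambda(q+\rho m)$ and \eqref{res}. Multiplication by
$\tilde h$ costs a factor $O(\delta)$ in either estimate, so the other two cases
follow by summing the exponential series.

We integrate $I'$ and use \eqref{pack2}, \eqref{U} and $|\re F|\les1$. The result is
\begin{equation}\label{key}
|c(t)-e^{2F(t)}c(0)|\les\delta\Big(\cM(0)+\cM(t)+\int_0^t\cM(s)\,ds\Big).
\end{equation}
Here we may always take $\cM(s)=aw(\xi)$, which proves the first estimate.

For $|\xi|\le N^2$ we may take $\cM(s)=q(s)^\sharp(y+2\xi s,\xi)$ instead. By
\eqref{pack}, $|Wq(s)(x,\zeta)|\les(|c(s)|*\Omega)(x-2\zeta s,\zeta)$. Therefore
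\[
\cM(s)\les\iint\cJ(y',\zeta')\,(|c(s)|*\Omega)(y-y'+2\zeta's,\xi-\zeta')\,dy'd\zeta' .
\]
By Minkowski's inequality, the $L^2_\xi$ norm of this is at most
$CL\sup_{y'}\|c(s)\|_{y'}$. The $L^2$ norm of $aw$ on $|\xi|>N^2$ is $O(a)$. The
second estimate now follows from \eqref{key}. \qed

\subsection{Proof of Proposition~\ref{prop:phase}}
Fix $t$ as well, and let $\lambda$ vary in $\mathcal F(\lambda)=h(x_t,t;\lambda)$.
This is a line integral of $\rho\,dx+j\,dt$. It is holomorphic for $\re\lambda>1$
and continuous up to the boundary. By \eqref{decay} and \eqref{hdef} it is
$O(1/|\lambda|)$. The Schwarz formula for a half-plane gives
\begin{equation}\label{schwarz}
F(t)=\mathcal F(2-i\xi)=\frac1\pi\int\frac{\re\mathcal F(1-i\zeta)}{1-i(\xi-\zeta)}\,d\zeta .
\end{equation}
For $\lambda=1-i\zeta$, \eqref{transport} lets us move $n$ back to time zero along
a line of velocity $2\zeta$. At time zero $n_x=\pi\sigma\cN$ by \eqref{nx}. Hence
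\[
\re\mathcal F(1-i\zeta)=\pi\sigma\int_y^{y+2(\xi-\zeta)t}\cN(x,\zeta)\,dx
+O\big(\delta\la\zeta/N^2\ra^{-1}\big).
\]
Insert this in \eqref{schwarz} and use \eqref{log}:
\[
2\im F(t)=2\sigma\int\frac{\xi-\zeta}{1+(\xi-\zeta)^2}
\int_y^{y+2(\xi-\zeta)t}\cN(x,\zeta)\,dx\,d\zeta+O(\delta L).
\]
The kernel differs from $1/(\xi-\zeta)$ by
$|\xi-\zeta|^{-1}\la\xi-\zeta\ra^{-2}$ in modulus. By \eqref{mbound}, the inner
integral is $O(\delta|\xi-\zeta|w(\zeta))$. Thus \eqref{Theta} converges absolutely
and $2\im F=\Theta+O(\delta L)$. Since $|\re F|\les\delta$, the proof is complete.
\qed

\section{Proof of Proposition~\ref{prop:stream}}

We return to general $T$, put $\kappa_0=T^{-1/2}$, and assume $t>0$. We take $\eps$
so small that the $k$th pulse is supported in $|x-k|\le\frac14$.

\subsection{Size of the data}
For $R\ge1$, let $S(R)$ be the supremum of $|\sum_{k\in I}b_ke^{ik\theta}|$ over
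$\theta\in\R$ and over sets $I$ of at most $R$ consecutive integers. We have
\begin{gather*}
W_Tq_0(y,\xi)=\sqrt\eps\int f(s)e^{-i\eps\xi s}\beta(y-\eps s,\xi)\,ds,\\
\beta(y,\xi)=\sum_kb_ke^{-ik\xi-(k-y)^2/2T}.
\end{gather*}
Summation by parts on blocks of length $\lfloor\sqrt T\rfloor$ gives
$|\partial_y^l\beta|\le C_lT^{-l/2}S(\sqrt T)$. We integrate by parts twice in $s$
and use $S(R)\le R$ to obtain
\begin{gather}
|W_Tq_0|\les\sqrt\eps\,S(\sqrt T)\la\eps\xi\ra^{-2},\label{size}\\
W_Tq_0=\sqrt\eps\,\hat f(\eps\xi)\beta(y,\xi)+O(\eps^{3/2}\la\eps\xi\ra^{-2}).\label{size2}
\end{gather}
This proves \eqref{hyp} in case (a). In case (b), let $\cG$ be the event that
\begin{equation}\label{flat}
S(R)\le C(R\log K)^{1/2}\qquad\text{for all }R\ge1 .
\end{equation}
It suffices to check this for $O(K^2)$ intervals and for $\theta$ in a grid of
spacing $K^{-2}$ in $[0,2\pi]$. Hoeffding's inequality shows that
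$\mathbb P(\cG)\ge1-1/K$ if $C$ is large. This proves \eqref{hyp} in case (b).

From now on $m$, $\rho$ and $h$ refer to time zero. For $\kappa=\re\lambda\ge\kappa_0$,
put $R=\max(1,1/\kappa)$ and apply \eqref{size} and Lemma~\ref{lem:ric} with $R^2$
in place of $T$. By uniqueness we obtain the same function $m$, and so
\begin{equation}\label{mstream}
|m(x;\lambda)|\les\sqrt\eps\,L\,S(\max(1,1/\kappa))\la\eps\lambda\ra^{-1}.
\end{equation}

\subsection{Decomposition of the phase}
Let $\cI(\zeta)$ be the set of integers between $y$ and $y+2(\xi-\zeta)t$, with the
left endpoint excluded. Let $h_k=\int_{I_k}\rho\,dx$. For $\lambda=\kappa_0-i\zeta$ we
have
\[
n_x=\pi\sigma\cN,\qquad \cN\les\kappa_0\delta\la\eps\zeta\ra^{-2},\qquad
|n-\re h|\les\delta\la\eps\zeta\ra^{-2}.
\]
In \eqref{Theta} we discard the range $|\xi-\zeta|\le\kappa_0$, move the limits of
the inner integral to half-integers, and replace $n$ by $\re h$. By \eqref{log},
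\begin{equation}\label{Thetasum}
\Theta=\frac2\pi\int_{|\xi-\zeta|>\kappa_0}\ \sum_{k\in\cI(\zeta)}
\re h_k(\kappa_0-i\zeta)\,\frac{d\zeta}{|\xi-\zeta|}+O(a^2L^3).
\end{equation}
The vector $\psi=e^{-h}(m,1)$ solves the linear system
\begin{equation}\label{ZS}
\psi_1'=-\lambda\psi_1+q_0\psi_2,\qquad\psi_2'=-\sigma\bar q_0\psi_1 .
\end{equation}
Let $A_k$ and $C_k$ be the values of $\psi_2(k+\frac12)$ for the solutions with
$\psi(k-\frac12)=(0,1)$ and $(1,0)$, respectively. They depend only on $b_k$,
$\lambda$ and $\eps$. The first is even in $b_k$ and the second is odd. We have
$e^{-h_k}=A_k+C_km(k-\frac12)$, so
\begin{equation}\label{split}
\re h_k=-\log|A_k|-\re\log(1+z_k),\qquad z_k=\frac{C_k}{A_k}\,m(k-\tfrac12;\lambda).
\end{equation}
We estimate the contributions of the two terms to \eqref{Thetasum} separately.

\subsection{Estimate of the single pulse terms}
Put $\mu=\eps\lambda$. For the solution defining $A_k$ we have
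$\psi_1/\psi_2=\sqrt\eps M((x-k)/\eps)$, where
\[
M'+\mu M=b_kf+\sigma\eps\bar b_k\bar fM^2,\qquad M(-\infty)=0 .
\]
Integration by parts gives $\|R_\mu f\|_\infty\les\la\mu\ra^{-1}$ for $\re\mu>0$. By
contraction in $L^\infty$, $M=b_kR_\mu f+O(\eps\la\mu\ra^{-2})$. Therefore
\[
-\log A_k=\sigma\eps\bar b_k\int\bar fM
=\sigma\eps|b_k|^2\int\frac{\nu(\omega)\,d\omega}{\mu+i\omega}+O(\eps^2\la\mu\ra^{-2}).
\]
The remainder is holomorphic, so its integral along a vertical line vanishes. On the
line $\mu=\eps\kappa_0-i\omega'$, the real part of the last integral is $\pi$ times
the Poisson integral of $\nu$ at height $\eps\kappa_0$. This Poisson integral has
total mass one and equals $\nu(\omega')+O(\eps\la\omega'\ra^{-2})$. Hence
\begin{gather*}
-\log|A_k(\kappa_0-i\zeta)|=\pi\sigma\eps|b_k|^2\nu(\eps\zeta)+\eps^2r(b_k,\eps\zeta),\\
|r(b,\omega)|\les\la\omega\ra^{-2},\qquad\int r(b,\omega)\,d\omega=0 .
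\end{gather*}
Since
\[
\sum_{k\in\cI(\zeta)}|b_k|^2=2t|\xi-\zeta|\,\cP(y,y+2(\xi-\zeta)t)+O(1),
\]
the first term contributes $\Phi+O(\eps L+\eps\sqrt T)$ to \eqref{Thetasum}. The term
with $r$ contributes $O(\eps T)$, which suffices in case (a).

In case (b) we use the cancellation in $r$. The range $|\zeta|>\eps^{-3}$ contributes
$O(\eps^3T)$. For the other $\zeta$ we have $\cI(\zeta)\subset[-K,K]$ and
$\#\cI(\zeta)=2t|\xi-\zeta|+O(1)$. Since $\int\E r\,d\omega=0$, the mean of the
contribution is $O(\eps^2L+\eps^2\sqrt T+\eps^3T)$. By independence and Minkowski's
inequality, its standard deviation is at most
\[
C\eps^2\int_{|\xi-\zeta|>\kappa_0}
\frac{(1+T|\xi-\zeta|)^{1/2}}{|\xi-\zeta|\la\eps\zeta\ra^2}\,d\zeta
\les\eps^2L+\eps^{3/2}\sqrt T .
\]
All these errors are $O(\eta)$.

\subsection{Estimate of the interaction terms}
Consider the solution of \eqref{ZS} defining $C_k$. On $I_k$,
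\[
\psi_2(x)=-\sigma\int_{k-1/2}^x\bar q_0(x')e^{-\lambda(x'-k+1/2)}dx'
+O\big(\|q_0\|_{L^1(I_k)}^2\sup_{I_k}|\psi_2|\big).
\]
Here $\|q_0\|^2_{L^1(I_k)}\les\eps$. One integration by parts gives
$|C_k|\les\sqrt\eps\,e^{-\kappa/4}\la\eps\lambda\ra^{-1}$. Since $A_k=1+O(\eps)$, we
get $|z_k|\les\sqrt\eps$ and, by \eqref{mstream},
\begin{equation}\label{z}
|z_k(\lambda)|\les\eps L\,S(\max(1,1/\kappa))\,e^{-\kappa/4}\la\eps\lambda\ra^{-2}.
\end{equation}
This bound allows us to interchange the sum and the integral in \eqref{Thetasum}.

Let $d_k=\max(\kappa_0,|k-y|/2t)$. Put $\zeta_k=\xi-d_k$ if $k>y$, and
$\zeta_k=\xi+d_k$ otherwise. The index $k$ occurs for $\zeta$ in the half-line
$\ell_k$ that starts at $\zeta_k$ and points away from $\xi$. The second term of
\eqref{split} thus contributes
\[
-\frac2\pi\re\sum_kZ_k[\log(1+z_k)],\qquad
Z_k[g]=\int_{\ell_k}g(\kappa_0-i\zeta)\frac{d\zeta}{|\xi-\zeta|}.
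\]
Now $Z_k[g]$ is the integral of $g(\lambda)/(\lambda-\kappa_0+i\xi)$ along a
vertical ray from $\kappa_0-i\zeta_k$. For holomorphic $g=O(|\lambda|^{-2})$ we may
rotate this ray to the horizontal one. This gives
\begin{equation}\label{rot}
|Z_k[g]|\les\int_{\kappa_0}^\infty\frac{|g(\kappa-i\zeta_k)|}{\kappa+d_k}\,d\kappa .
\end{equation}
At most $C\sqrt T$ indices $k$ have $d_k$ in a given interval of length $\kappa_0$.
Therefore, for $\kappa\ge\kappa_0$,
\begin{equation}\label{sums}
\sum_k\frac{\la\eps\zeta_k\ra^{-2}}{\kappa+d_k}\les TL,\qquad
\sum_k\frac1{(\kappa+d_k)^2}\les\frac T\kappa .
\end{equation}
In case (a), \eqref{z}--\eqref{sums} and $S(R)\le R$ bound the contribution by
\[
C\eps TL^2\int_{\kappa_0}^\infty(1+\kappa^{-1})e^{-\kappa/4}d\kappa\les\eps TL^3 .
\]
This completes the proof of (a).

In case (b), write $\log(1+z_k)=z_k+O(|z_k|^2)$, with a holomorphic remainder. By
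\eqref{flat} and the same computation, the remainder contributes
$O(\eps^2TL^4\log K)=O(\eta)$ on $\cG$.

For the linear term, let $\cG_k\supset\cG$ be the event that the truncated stream
$(b_l1_{l<k})_l$ satisfies \eqref{flat}. On $\cG_k$, define $m(k-\frac12)$ using the
truncated stream. By uniqueness on a half-line, this agrees on $\cG$ with the
previous definition. Both $\cG_k$ and this value depend only on the $b_l$ with
$l<k$, while $C_k/A_k$ is odd in $b_k$. Hence the variables $1_{\cG_k}Z_k[z_k]$,
$|k|\le K$, are martingale differences. By orthogonality, \eqref{flat},
\eqref{z}--\eqref{sums} and Minkowski's inequality,
\begin{align*}
\Big(\E\,1_\cG\Big|\sum_kZ_k[z_k]\Big|^2\Big)^{1/2}
&\les\eps L\sqrt{\log K}\int_{\kappa_0}^\infty(1+\kappa^{-1/2})e^{-\kappa/4}
\sqrt{T/\kappa}\,d\kappa\\
&\les\eps\sqrt T\,L^2\sqrt{\log K}\le\eta .
\end{align*}
This completes the proof of (b). \qed

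\section{Fluctuations of the phase}\label{sec:fluct}

Let $X(y)=\|(e^{i(\Phi-4\sigma Pt)}-1)c(0)\|_y^2$ and
$\vartheta(y)=(\pi T)^{-1/2}\sum_ke^{-(k-y)^2/T}$. Note that
$\int_0^1\vartheta=1$, and that $\vartheta\to1$ uniformly as $T\to\infty$.

\begin{lem}\label{lem:noise}
Let $b_k$, $k\in\mathbb Z$, be independent and identically distributed. Let
$t=T\ge1$ and $\eps\to0$ with $\eps t$ bounded. Then, uniformly in $y$,
\[
\E X(y)=\vartheta(y)\Psi(\eps t)+o(\eps t).
\]
\end{lem}

\begin{proof}
Let $G_\omega(u)=\int|v|^{-1}1_{[0,v]}(u)\,\nu(\omega-v)\,dv$, where $[0,v]$ is the
interval between $0$ and $v$. This is a probability density, and
$G_\omega(u)\les\log(2+1/|u|)$. By Minkowski's inequality, $\omega\mapsto G_\omega$ is
bounded and continuous with values in $L^2$. Moreover
$\|G_\omega\|_2^2=\Gamma(\omega)$. With $\omega=\eps\xi$, \eqref{Phi} reads
\[
\Phi-4\sigma Pt=\sum_k\gamma_k(|b_k|^2-P),\qquad
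\gamma_k=4\sigma t\int_{\frac\eps{2t}(I_k-y)}G_\omega(u)\,du .
\]
Hence $|\gamma_k|\les\eps L$ and $\sum\gamma_k^2\le8\eps t\,\Gamma(\omega)$. Since the
intervals shrink, $\sum\gamma_k^2=8\eps t(\Gamma(\omega)+o(1))$ locally uniformly in
$\omega$.

Let $Z$ be the part of this sum with $|k-y|>L\sqrt T$. The omitted part is
$O(\eps L^2\sqrt T)=o(\sqrt{\eps t})$. Expanding the characteristic function of each
summand gives
\[
\E|e^{iZ}-1|^2=2\big(1-e^{-4\eps tV\Gamma(\omega)}\big)+o(\eps t)
\]
locally uniformly in $\omega$. The left side is $O(\eps t)$ for all $\omega$.

By \eqref{size2}, we may replace $c(0)$ by $\sqrt\eps\hat f(\eps\xi)\beta'$, where
$\beta'$ is the part of $\beta$ with $|k-y|\le L\sqrt T$. The error is $O(\eps)$ in
$\|\cdot\|_y$. Since $Z$ and $\beta'$ are independent,
\[
\E X(y)=\int\E|e^{iZ}-1|^2\ \frac{\E|\beta'(y,\omega/\eps)|^2}{\sqrt{\pi T}}\,
\nu(\omega)\,d\omega+o(\eps t).
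\]
The middle factor is nonnegative and $2\pi\eps$-periodic. By Parseval's identity its
mean is $P\vartheta(y)+o(1)$. The functions $(1-e^{-4\eps tV\Gamma})/(\eps t)$ are
uniformly bounded and locally equicontinuous, and $\nu$ is a Schwartz function. So we
may replace the middle factor by its mean, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $u\in C_b^\infty$ we have $\Av|u|^2=\Av_y\|W_Tu\|_y^2$. The linear flow preserves
this quantity, because the mass flux through a point is bounded. Therefore
Theorem~\ref{thm:all} gives
\begin{equation}\label{EX}
\mathcal E(t)=(\Av X)^{1/2}+O(\eps TL^3).
\end{equation}
For fixed $T$, \eqref{size}, Jensen's inequality and Fatou's lemma give
\[
\Av X\le C_Tt^2\iint D\big(2t(\omega'-\omega)/\eps\big)\,
\nu(\omega)\la\omega'\ra^{-4}\,d\omega\,d\omega' .
\]
This is $O(t^2)$. By dominated convergence it tends to zero uniformly on $[t_0,T]$
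for each $t_0>0$. This proves the first part of (i).

For a stationary ergodic sequence, Birkhoff's theorem shows that almost surely
$D(R)=\E\int_0^1|\cP(y,y+R)-P|^2dy$ for all integers $R\ne0$. This tends to zero by the
mean ergodic theorem. Rounding $R$ changes $\cP$ by $O(1/|R|)$, so the stream has
mean power $P$.

In (ii) take $T=t$. By Birkhoff's theorem and Lemma~\ref{lem:noise}, almost surely
$\Av X=\int_0^1\E X=\Psi(\eps t)+o(\eps t)$. The error in \eqref{EX} is
$o(\sqrt{\eps t})$, and $\Psi(s)=8PVs\int\Gamma\nu+O(s^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}, {\rm(i)} and {\rm(ii)}]
Extend the word to an infinite independent sequence. For $|y|\le K/2$ and
$|\xi|\le\eps^{-2}$, this changes $\Phi$ by at most
$Ct\int_{|\omega|>\eps^{-2}}\nu=O(\eps)$. It changes $c(0)$ by $O(\eps)$ in
$\|\cdot\|_y$. By \eqref{size}, the frequencies $|\xi|>\eps^{-2}$ contribute $O(\eps)$ to
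$\|c(0)\|_y$. In case (i) the infinite sequence has $\Phi=4\sigma t$, so the claim
follows from \eqref{rand}. In case (ii) we have $\eta^2\log K\to0$,
$\mathbb P(\cG)\to1$ and $X\les1$. The claim follows from \eqref{rand} and
Lemma~\ref{lem:noise}.
\end{proof}

\appendix
\section{Consequences for fiber optics}

In a fiber, $t$ is the distance traveled and $x$ is the retarded time. A receiver
that compensates dispersion observes $e^{-it\Delta}q(t)$, and $|c(t)|^2$ is the
spectrogram of that signal. Theorem~\ref{thm:all} says that, for every message and
over distances $t\ll\eps^{-1}L^{-3}$, the received spectrogram is close to the
transmitted one. The leading distortion is the phase $\Phi$, a weighted sum of the
energies of about $t/\eps$ neighboring symbols.

For on-off keying with independent bits, this phase fluctuates by an amount of order
$\sqrt{\eps t}$. The periodic model does not show this effect. The variance is
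proportional to $\E|b_0|^4-(\E|b_0|^2)^2$, which is the dependence on the modulation
format found perturbatively in \cite{DFMS} for interference between channels.
Theorem~\ref{thm:rand}(ii) gives the resulting error when it is no longer small. For
phase shift keying the variance vanishes, and by Theorem~\ref{thm:rand}(i) the
channel stays linear over distances of order $\eps^{-2}$, up to logarithms.

Our proofs use the constant coefficients in \eqref{nls}. Loss and amplifier noise
are not covered.

\end{document}
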